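# Optimal Regret for Segmented Pricing in Two-Sided Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform posts prices for $T$ rounds to $m$ sellers and $n$ buyers with fixed unknown types, and aims to maximize gains from trade. Feng, Ma, Peng and Wan showed that two price segments per side give regret $O(n\log\log T+n^2)$ when $m=n$. We prove that the minimax regret with two segments is $\Theta(\min\{m,n\}\log\log T)$ for all $m,n\ge2$. We then show that a third segment turns this product into a sum. For $m=n\ge2$ the minimax regret becomes $\Theta(n+\log\log T)$, and fully personalized prices do no better. Our algorithms are deterministic, and our lower bounds hold for randomized policies. We also reduce the known regret in contextual markets from quadratic to nearly linear in the number of traders.

## 1. Introduction

### Model

We use the model of Feng, Ma, Peng and Wan [1]. There are $m$ sellers with costs $c_i\in[0,1]$ and $n$ buyers with values $v_j\in[0,1]$. These *types* are fixed and unknown. For $T\ge4$, write
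$$N=m+n,\qquad K=\min\{m,n\},\qquad L=\log_2\log_2T.$$

In each of $T$ rounds the platform offers every trader a price. The prices must be *budget balanced*: no seller's price exceeds any buyer's price. A seller accepts a price $p$ if $c_i\le p$, and a buyer accepts if $v_j\ge p$. The platform observes every decision.

A uniformly random maximum-cardinality matching then pairs accepting sellers with accepting buyers. Its *gains from trade* (GFT) are the total value of the matched buyers minus the total cost of the matched sellers. Let OPT be the largest GFT of any matching of the whole market. The *loss* of a round is $\mathrm{OPT}-\mathrm{GFT}\ge0$, and the *regret* is the expected total loss.

An *$s$-segment policy* uses at most $s$ distinct prices on each side in each round. The cases $s=1$ and $s=2$ are called side-specific and segmented pricing in [1], and $s=\infty$ is personalized pricing. Let $R_s(m,n,T)$ be the minimax regret over randomized $s$-segment policies.

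### Previous results

To our knowledge, the best previous bounds for many-to-many markets are those of [1].

* Their main theorem [1, Theorem 3] gives regret $O(NL+NK)$ with two segments. The accompanying lower bound $\Omega(nL)$ is proved for deterministic policies and $m=n\ge4$.
* With one segment, deterministic policies have regret $\Omega(T)$ for $m=n=3$, even on instances where a uniform price attains OPT [1, Theorem 2].
* In $d$-dimensional contextual markets, two segments give regret $O(Nd(L+K\log(2d)))$ [1, Theorem 4].

They ask whether randomization can improve the attainable rates. The $\log\log T$ rate originates in single-buyer pricing [2]. Cosson et al. [4, 5] give bounds for contextual markets with one seller and one buyer.

### New results

All implied constants are absolute.

**Theorem 1 (two segments).** There is a deterministic policy that posts at most two distinct prices in total in each round and has regret at most $19K(L+2)$. If $K\ge2$, every randomized two-segment policy has regret $\Omega(KL)$ on some instance. Hence
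$$R_2(m,n,T)=\Theta(\min\{m,n\}\log\log T)\qquad\text{for all }m,n\ge2.$$
If $K=1$, then $R_2(m,n,T)=\Theta(1)$.

This removes the quadratic term of [1], as well as all dependence on the larger side of the market.

**Theorem 2 (three or more segments).** There is a deterministic policy that posts at most three distinct prices in total in each round and has regret at most $66N+4L$. If $K\ge2$, every randomized policy with personalized prices has regret $\Omega(K+L)$ on some instance. In particular,
$$R_s(n,n,T)=\Theta(n+\log\log T)\qquad\text{for all }n\ge2\text{ and }3\le s\le\infty.$$

**Theorem 3 (one segment).** If $K\ge3$, every randomized one-segment policy has regret at least $\lfloor K/3\rfloor T/18$ on some instance where a uniform price attains OPT.

No policy loses more than $K$ per round. So for $m=n\ge3$, these theorems determine the minimax regret for every number of segments, and show that randomization never changes its order.

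| Segments per side | Previous bounds (deterministic) | Minimax regret |
|---|---|---|
| $1$ | $\Omega(T)$ for $n=3$ | $\Theta(nT)$ |
| $2$ | $O(nL+n^2)$; $\Omega(nL)$ for $n\ge4$ | $\Theta(nL)$ |
| $3,4,\dots,\infty$ | $O(nL+n^2)$ | $\Theta(n+L)$ |

**Theorem 4 (contexts).** In the contextual model of [1], recalled in Section 6, a deterministic two-segment policy has regret $O(Nd(L+\log(2dK)))$.

All our upper bounds use prices in $[0,1]$ and hold even if an adversary chooses the maximum matching. The policies of Theorems 1 and 2 do not need to know $T$. The lower bounds allow arbitrary real prices and a known horizon.

The policy of [1] runs a separate search for each trader. Our policies for Theorems 1 and 2 run a single search for a market-clearing price, on doubly exponential scales as in Kleinberg and Leighton [2]. The new ingredient is a movable cut in a fixed ordering of the traders. Whenever exploration changes someone's decision, we move the cut to rebalance supply and demand.

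## 2. Spread and imbalance

Call a trader *low at price $p$* if it is a seller who accepts $p$ or a buyer who rejects $p$. Otherwise call it *high at $p$*. A low trader has type at most $p$, and a high trader has type at least $p$. Let $A(p)$ be the set of traders who are low at $p$, and let $Y(p)=|A(p)|$. The sets $A(p)$ increase with $p$.

The *spread* of a price vector is its largest price minus its smallest. Its *imbalance* is
$$E=\#\{\text{accepting sellers}\}-\#\{\text{accepting buyers}\}=\#\{\text{traders low at their price}\}-n.$$
The vector is *balanced* if $E=0$.

**Lemma 5.** A budget-balanced price vector with spread at most $w$ and imbalance $E$ has loss at most $\min\{K,\ 2Kw+|E|\}$, for every maximum matching.

*Proof.* Budget balance gives $\mathrm{GFT}\ge0$, and $\mathrm{OPT}\le K$. This proves the first bound.

Let $a\le b$ be the smallest and largest prices, clipped to $[0,1]$. Then $b-a\le w$, low traders have type at most $b$, and high traders have type at least $a$. Assign the weight $u=a-c_i$ to seller $i$ and $u=v_j-a$ to buyer $j$. The GFT of any matching is the total weight of its traders.

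Let $X$ and $X^*$ be the sets of traders in the realized matching and in an optimal one. The loss is
$$\sum_{X^*\setminus X}u+\sum_{X\setminus X^*}(-u).$$
In the first sum, rejecting sellers contribute at most $0$. At most $K$ rejecting buyers contribute at most $w$ each. At most $|E|$ accepting but unmatched traders contribute at most $1$ each.

Every trader in the second sum accepts. Its buyers contribute at most $0$, and its at most $K$ sellers contribute at most $w$ each. ∎

Replacing every type and price $\theta$ by $1-\theta$ exchanges the roles of buyers and sellers. So in the rest of this section and in Sections 3 and 4 we assume $n=K\le m$.

Number the traders $1,\dots,N$ **with the buyers first**, and write $[k]=\{1,\dots,k\}$. Every price vector that is nonincreasing in this order is budget balanced.

For $a\le b$ and $0\le k\le N$, let $P(k;a,b)$ offer $b$ to the traders in $[k]$ and $a$ to the others. Its set of low traders is $A(a)\cup(A(b)\cap[k])$. We repeatedly use the following fact:

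$$\text{for any sets } Z,W,\text{ the number } |Z\cup(W\cap[k])| \text{ grows by } 0 \text{ or } 1 \text{ when } k \text{ grows by } 1.\tag{1}$$

A window $[a,b]$ is *valid* if $Y(a)\le n\le Y(b)$. By (1), a valid window has a cut $k$ for which $P(k;a,b)$ is balanced. Such a cut can be computed from $A(a)$ and $A(b)$.

Our policies first post the uniform price $0$. If $Y(0)>n$, this price matches every buyer to a zero-cost seller, so we post it forever and have no regret. Otherwise $[0,1]$ is valid, because $Y(1)\ge m\ge n$. We assume this case from now on.

## 3. Two prices

**Lemma 6.** Given a valid window of width $w$ and an integer $M\ge2$, one can find a valid subwindow of width $w/M$ using at most two distinct prices per round. The procedure lasts at least $M$ rounds and has total loss at most $7K+6KMw$.

*Proof.* Let the window be $[a,b]$, and put $x_i=a+iw/M$ for $0\le i\le M$. We learn the decisions on one side of a cut by an ascending sweep, and those on the other side by a descending sweep.

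**Step 1: find a cut.** Post the uniform prices $a$ and $b$. Choose $k$ with
$$|A(a)\cup(A(b)\cap[k])|=n.\tag{2}$$
Post the balanced vector $P(k;a,b)$ for $M$ rounds.

**Step 2: ascending sweep.** Set $Z=A(a)$. For $i=1,\dots,M-1$:

1. Choose $k'\le k$ with $|Z\cup(A(b)\cap[k'])|=n$.
2. Post $P(k';x_i,b)$, and add to $Z$ every trader $r>k'$ who is low.
3. If now $|Z|\ge n$, set $h=i$ and stop the sweep.

If the stopping condition never occurs, set $h=M$.

Before round $i$ we have $A(a)\subseteq Z\subseteq A(x_{i-1})$ and $|Z|\le n$. The count in item 1 is therefore at most $n$ at $k'=0$. By (2), it is at least $n$ at $k'=k$. So $k'$ exists by (1).

The set of low traders in round $i$ consists of the $n$ traders counted in item 1 and the traders newly added to $Z$. Thus $E$ equals the number of additions. Since $|Z|\le n$ before the last round, the sum of $|E|$ over all rounds of the sweep except the last is at most $n$.

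The sweep gives three facts.

* We have $Y(x_h)\ge n$.
* We know $A(x_i)\setminus[k]$ for every $i\le h-1$, because $k'\le k$ in every round.
* We have $Y(x_{h-1})\le2n$. Indeed, $A(x_{h-1})\setminus[k]$ is contained in the set $Z$ held after $h-1$ rounds, which has size at most $n$. Also $|A(x_{h-1})\cap[k]|\le n$ by (2).

**Step 3: descending sweep.** Post the uniform price $x_{h-1}$. If $Y(x_{h-1})\le n$, return the valid window $[x_{h-1},x_h]$.

Otherwise $h\ge2$. Set $W=A(x_{h-1})$, so that $n<|W|\le2n$. For $i=h-2,\dots,1$:

1. Choose $k'\ge k$ with $|A(a)\cup(W\cap[k'])|=n$.
2. Post $P(k';a,x_i)$, and delete from $W$ every trader $r\le k'$ who is high.
3. If now $|W|\le n$, set $\ell=i$ and stop the sweep.

If the stopping condition never occurs, set $\ell=0$.

Both before and after round $i$ we have $A(x_i)\subseteq W\subseteq A(b)$. The count in item 1 is at most $n$ at $k'=k$ by (2), and it equals $|W|>n$ at $k'=N$. So $k'$ exists.

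The set of low traders in round $i$ consists of the $n$ traders counted in item 1, less those deleted from $W$. Thus $-E$ equals the number of deletions. Since $|W|$ starts at most $2n$ and exceeds $n$ before the last round, the sum of $|E|$ over all rounds except the last is at most $n$.

We now know $A(x_i)\cap[k]$ for $\ell\le i\le h-1$. Together with Step 2, this determines $Y(x_i)$ throughout that range. Since $Y(x_\ell)\le n<Y(x_{h-1})$, two consecutive grid points in the range form a valid window. Return it.

**Loss.** The three uniform-price rounds and the last rounds of the two sweeps lose at most $5K$ together. There are at most $3M$ other rounds. Each has spread at most $w$, and their values of $|E|$ sum to at most $2n=2K$. Lemma 5 gives the claimed bound. ∎

**Proof of the upper bound in Theorem 1.** Start from $[0,1]$. In phase $j=0,1,2,\dots$, apply Lemma 6 with $M_j=2^{2^j}$. The initial round at price $0$ serves as the first round of phase $0$.

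By induction, the window in phase $j$ has width $2/M_j$. So each phase loses at most $19K$. Phase $\lceil L\rceil$ lasts at least $T$ rounds, so at most $L+2$ phases begin within the horizon. ∎

**The case $K=1$.** Here there is one buyer. Post the uniform prices $0$ and $1$. Then maintain a valid window $[a,b]$ for which $A(a)$ and $A(b)$ are known.

If $Y(a)=1$ or $Y(b)=1$, post that uniform price forever, at zero loss by Lemma 5. Otherwise $Y(a)=0$ and $Y(b)\ge2$. In particular, all costs exceed $a$. Let $x$ be the midpoint of the window.

* If the buyer rejects $b$, then $\mathrm{OPT}\le b-a$. Post $x$ uniformly.
* If the buyer accepts $b$, choose two sellers who accept $b$. For each of them in turn, offer $b$ to that seller and the buyer, and $x$ to everyone else. The buyer trades with a seller of cost at most $b$, so each round loses at most $b-a$.

In either case we learn $A(x)$ and pass to a valid half of the window. The regret is at most $2+2\sum_{j\ge0}2^{-j}=6$.

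## 4. Three prices

With a third price, we can charge most of the imbalance to traders who permanently leave the window. Define
$$\Psi(a,b)=Y(b)-Y(a)\in[0,N].$$
This quantity never increases when the window shrinks. The policy does not need to know it.

**Lemma 7.** Suppose we are given a balanced vector $P(k;a,b)$, a price $x\in(a,b)$ and an integer $g\ge1$. There is a *test* that uses only the prices $a,x,b$, lasts fewer than $N/g+3$ rounds, and has one of two outcomes.

* **Up.** It returns a balanced vector $P(k';x,b)$, and $\sum|E|\le2\big(\Psi(a,b)-\Psi(x,b)\big)+g-1$.
* **Down.** It returns a balanced vector $P(k';a,x)$, and $\sum|E|\le2\big(\Psi(a,b)-\Psi(a,x)\big)+g$.

The sums run over the rounds of the test.

*Proof.* First post $P(k;a,b)$ once and record the decisions. Call $r\le k$ a *left switcher* if it is low at $b$ and high at $x$. Call $r>k$ a *right switcher* if it is high at $a$ and low at $x$. Offering $x$ to a trader now reveals whether it is a switcher.

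For $0\le i\le k\le j\le N$, let $\eta(i)$ count the left switchers in $(i,k]$, and let $\lambda(j)$ count the right switchers in $(k,j]$. Let $Q(i,j)$ offer $b$ to $[i]$, $x$ to $(i,j]$, and $a$ to $(j,N]$. This vector is budget balanced. Since $Q(k,k)=P(k;a,b)$ is balanced,
$$Q(i,j)\text{ has imbalance }\lambda(j)-\eta(i).\tag{3}$$

Start with $i=j=k$. Throughout the test, the switchers in $(i,j]$ are known. Repeat the following step.

* **If $\lambda(j)\le\eta(i)$,** choose $i'\in[i,k]$ with $\eta(i')=\lambda(j)$. If $j=N$, return $Q(i',N)=P(i';x,b)$ with outcome Up. Otherwise replace $j$ by $\min\{j+g,N\}$ and post $Q(i',j)$.
* **If $\lambda(j)>\eta(i)$,** choose $j'\in[k,j]$ with $\lambda(j')=\eta(i)$. If $i=0$, return $Q(0,j')=P(j';a,x)$ with outcome Down. Otherwise replace $i$ by $\max\{i-g,0\}$ and post $Q(i,j')$.

The indices $i'$ and $j'$ exist because $\eta$ and $\lambda$ vanish at $k$ and change in steps of at most one. The returned vector is balanced by (3). The number of rounds is at most
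$$1+\lceil k/g\rceil+\lceil(N-k)/g\rceil<N/g+3.$$

By (3), the value of $|E|$ in each round equals the number of newly discovered switchers. Hence $\sum|E|=\lambda(j)+\eta(i)$ for the final $i$ and $j$. Moreover, at all times
$$-(g-1)\le\lambda(j)-\eta(i)\le g.$$
Indeed, this difference increases by at most $g$ in a step, and only when it is at most $0$. It decreases by at most $g$ in a step, and only when it is at least $1$.

With outcome Up, we get $\sum|E|\le2\lambda(N)+g-1$. Right switchers lie in $A(x)\setminus A(a)$, so $\lambda(N)\le\Psi(a,b)-\Psi(x,b)$.

With outcome Down, we get $\sum|E|\le2\eta(0)+g$. Left switchers lie in $A(b)\setminus A(x)$, so $\eta(0)\le\Psi(a,b)-\Psi(a,x)$. ∎

**Proof of the upper bound in Theorem 2.** Post the uniform prices $0$ and $1$, at a loss of at most $2K\le N$, and compute a balanced vector for $[0,1]$.

A phase starts with a balanced vector for a window $[a,b]$ of width $w$. Set
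$$M=\lfloor w^{-1/4}\rfloor+1,\qquad g=\lceil N/M^2\rceil,\qquad x_i=a+iw/M.$$
Post the balanced vector for $M$ rounds. Then test $x_1,x_2,\dots,x_{M-1}$ in order, each time starting from the most recent balanced vector. Stop at the first Down outcome, or after the last test. The phase ends with a balanced vector for a window of width $w/M$.

Let $w_j$ and $M_j$ be the parameters of phase $j\ge0$. Then $M_j\ge2$ and $w_j^{-1/4}<M_j\le2w_j^{-1/4}$. In particular $w_j\le2^{-j}$, so
$$\sum_j w_j^{1/4}\le\frac1{1-2^{-1/4}}<6.3.$$

*Number of phases.* We have $w_1=1/2$ and $w_{j+1}\le w_j^{5/4}$. So $\log_2M_j\ge\frac14(5/4)^{j-1}$ for $j\ge1$. Since $(5/4)^4>2$, it follows that $M_j\ge T$ once $j\ge4L+9$. Hence at most $4L+11$ phases begin within the horizon.

*Spread.* Each test takes at most $M^2+2$ rounds. So a phase takes at most $M+(M-1)(M^2+2)\le M^3$ rounds. The spread terms in Lemma 5 total at most
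$$2K\sum_jw_jM_j^3\le16K\sum_jw_j^{1/4}\le50.4N.$$

*Imbalance.* A phase contains at most one Down outcome. By Lemma 7, its sum of $|E|$ is at most twice the decrease of $\Psi$ during the phase, plus
$$(M-1)(g-1)+1\le N/M+1\le Nw^{1/4}+1.$$
The decreases of $\Psi$ total at most $N$. So over the whole horizon,
$$\sum|E|\le2N+6.3N+4L+11.$$

Adding these terms and the initial loss gives regret at most $59.7N+11+4L$. Since $N\ge2$, this is at most $66N+4L$. ∎

## 5. Lower bounds

Fix a randomized policy with seed $\omega$. We bound its average regret under a distribution on instances that is independent of $\omega$. The same bound then holds for some fixed instance. In this section GFT is averaged over the random matching. For given sets of accepting traders, it is a linear function of the types.

### 5.1 One round

Let all costs be $c$ and all values be $v$, where $(c,v)$ is $(0,\frac13)$ or $(\frac23,1)$ with equal probability. In both cases $\mathrm{OPT}=K/3$.

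A trade in the first instance requires a buyer price at most $\frac13$. A trade in the second requires a seller price at least $\frac23$. By budget balance, the first round's prices cannot meet both requirements. Therefore
$$R_\infty(m,n,T)\ge K/6.\tag{4}$$

### 5.2 A search lemma

The next lemma is a counting form of the tradeoff underlying the lower bound of [2]. It says that a search which rarely receives a costly answer often fails to separate nearby points.

**Lemma 8.** There is an absolute constant $T_0$ such that the following holds for $T\ge T_0$. Let $x$ be uniform on $[\frac13,\frac23]$ and independent of $\omega$, and let $\sigma(\omega,x)\in\{0,+,-\}^T$. Suppose that, for each $\omega$, the set of $x$ producing any given prefix is an interval. Let $V$ be the number of nonzero symbols of $\sigma(\omega,x)$. Then one of the following holds.

1. $\mathbb EV\ge L/200$.
2. There is an integer $t\in[L^2,T]$ such that, for $\Delta=t^{-1/2}$, the following event has probability at least $\frac14$: we have $x+\Delta\le\frac23$, and $\sigma(\omega,x)$ and $\sigma(\omega,x+\Delta)$ agree in their first $t$ symbols.

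*Proof.* For a string $\sigma$, put
$$H_t=\sum_{\tau\le t:\ \sigma_\tau\ne0}\log_2(4\tau^2).$$
Summing over all strings of length $t$ gives
$$\sum2^{-H_t}=\prod_{\tau\le t}\Big(1+\frac1{2\tau^2}\Big)\le e^{\pi^2/12}<3.$$
Call a string of length $t$ *light* if $H_t\le\frac14\log_2t$. There are at most $3t^{1/4}$ light strings of length $t$.

Let $t_j=2^{2^j}$. Given $\tau$, let $j_0\ge0$ be the least index with $t_{j_0}\ge\tau$. Then $\log_2(4\tau^2)\le4\cdot2^{j_0}$, while $\sum_{j\ge j_0}2^{-j}=2\cdot2^{-j_0}$. Consequently
$$\sum_{0\le j\le L}2^{-j}H_{t_j}\le8V.$$

Suppose that $\mathbb EV<L/200$. For large $T$, there are at least $L/3$ integers $j\in[L/2,L]$. One of them satisfies $\mathbb EH_{t_j}\le2^j/8$. Take $t=t_j$. By Markov's inequality, the prefix of length $t$ is light with probability at least $\frac12$.

For fixed $\omega$, each light string corresponds to an interval of values of $x$. The points of this interval for which $x+\Delta$ lies outside it have measure at most $\Delta$. Since $x$ has density $3$, the event in alternative 2 has probability at least
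$$\tfrac12-3\cdot3t^{1/4}\Delta=\tfrac12-9t^{-1/4}.$$
Finally, $t\ge2^{2^{L/2}}$. For large $T$ this gives both $9t^{-1/4}\le\frac14$ and $t\ge L^2$. ∎

### 5.3 One or two segments

We use a variant of the hard family in [1]. Let $K\ge3$ and $q=\lfloor K/3\rfloor$. The instance $I_x$ has:

* $q$ sellers of cost $0$, then $2q$ *critical* sellers of cost $x$, and all other sellers of cost $1$;
* $2q$ buyers of value $1$, and all other buyers of value $0$.

Here $\mathrm{OPT}=2q-qx$. In each round, record $+$ if all critical sellers accept, $-$ if all reject, and $0$ otherwise.

There are at most two seller prices. So the symbol $0$ means that exactly the critical sellers offered the higher price accept. The seed and the symbols therefore determine all prices and decisions. Given the earlier symbols, each new symbol restricts $x$ to an interval. Thus Lemma 8 applies.

**Every nonzero symbol costs at least $q/9$.** With symbol $-$, we have $\mathrm{GFT}\le q$, so the loss is at least $q(1-x)\ge q/3$. With symbol $+$, the accepting sellers have average cost at least $2x/3$. If $\mu$ trades occur, then
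$$\mathrm{GFT}\le\min\{\mu,2q\}-\tfrac23x\mu\le2q-\tfrac43qx.$$
So the loss is at least $qx/3\ge q/9$.

**Perturbed instances.** Let $U$ be a uniformly random $q$-subset of the critical sellers. For $0<\Delta\le\frac13$, obtain $I_{x,\Delta,U}$ from $I_x$ by raising the costs in $U$ to $x+\Delta$. Its optimum is still $2q-qx$, and the uniform price $x$ attains it.

Suppose that $\sigma(\omega,x)$ and $\sigma(\omega,x+\Delta)$ agree for $t$ rounds. Then, in those rounds, each critical seller makes the same decision at either cost. By induction, the prices and decisions on $I_{x,\Delta,U}$ coincide with those on $I_x$ for $t$ rounds, whatever $U$ is.

**Two segments.** Let $T\ge T_0$. Under alternative 1 of Lemma 8, the average regret on $I_x$ is at least $qL/1800$.

Under alternative 2, fix $(\omega,x)$ in the agreement event and average over $U$. In each of the first $t$ rounds, the averaged GFT equals that obtained by replacing every critical cost with $x+\Delta/2$. It is therefore at most $2q-q(x+\Delta/2)$, and the round loses at least $q\Delta/2$. The average regret on $I_{x,\Delta,U}$ is at least
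$$\tfrac14\cdot t\cdot\frac{q\Delta}2=\frac{q\sqrt t}8\ge\frac{qL}8.$$
We conclude that
$$R_2(m,n,T)\ge\lfloor K/3\rfloor L/1800\qquad(K\ge3,\ T\ge T_0).\tag{5}$$

**Proof of Theorem 3.** With one segment, the symbol $0$ never occurs. For each $\omega$, the full strings therefore split $[\frac13,\frac23]$ into at most $2^T$ intervals. Take $\Delta=2^{-T}/6$. With probability at least $1-3\cdot2^T\Delta=\frac12$, the points $x$ and $x+\Delta$ lie in the same interval.

On that event, $I_{x,\Delta,U}$ has the same optimum and the same decisions as $I_x$, and its costs are weakly higher. So every round loses at least $q/9$. The average regret is at least $qT/18$. ∎

### 5.4 Personalized prices

Let $K\ge2$, $T\ge T_0$ and $\varepsilon=1/(2T)$. The instance $J_x$ has:

* one seller of cost $0$, one critical seller of cost $x$, and all other sellers of cost $1$;
* one buyer of value $1$, one critical buyer of value $x-\varepsilon$, and all other buyers of value $0$.

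Here $\mathrm{OPT}=1$. By budget balance, the two critical traders never both accept. Record $+$ if the critical seller accepts, $-$ if the critical buyer accepts, and $0$ otherwise. Again the seed and the symbols determine all prices and decisions, and prefixes correspond to intervals.

With symbol $+$, the accepting buyers have total value at most $1$, and the accepting sellers have average cost at least $x/2$. So $\mathrm{GFT}\le1-x/2\le5/6$. Symmetrically, symbol $-$ gives $\mathrm{GFT}\le1-(1-x)/2\le5/6$. Under alternative 1 of Lemma 8, the average regret is therefore at least $L/1200$.

Under alternative 2, keep the critical cost at $x$ and raise the critical value to $x+\Delta-\varepsilon$. Since $\Delta\ge1/T$, we now have
$$\mathrm{OPT}=1+\Delta-\varepsilon\ge1+\Delta/2.$$
On the agreement event, the first $t$ rounds have the same decisions as on $J_x$. In each of them some critical trader rejects, so $\mathrm{GFT}\le1$. The average regret is at least $t\Delta/8\ge L/8$. Thus
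$$R_\infty(m,n,T)\ge L/1200\qquad(K\ge2,\ T\ge T_0).\tag{6}$$

**Completing Theorems 1 and 2.** For $T<T_0$, the quantity $L$ is bounded and (4) gives both lower bounds. For $T\ge T_0$, (4) and (6) give the lower bound of Theorem 2. The lower bound of Theorem 1 follows from (5) for $K\ge3$, from (6) for $K=2$, and from (4) for $K=1$. ∎

## 6. Contextual markets

Let $\mathbb B$ be the Euclidean unit ball of $\mathbb R^d$. Trader $r$ has an unknown vector $\phi_r\in\mathbb B$. In each round an adversary reveals a context $\xi\in\mathbb B$. The trader's type in that round is $\langle\phi_r,\xi\rangle$, which is assumed to lie in $[0,1]$. Loss is measured against that round's optimum.

We combine the price rule of [1, Section 5] with the padded volumes of Liu, Paes Leme and Schneider [3], which [1] also uses. The change is that we apply the price rule to intervals that *need not contain the true types*. In particular, a very uncertain trader is represented by a single point. By Lemma 5, each wrongly predicted decision then costs at most one.

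### 6.1 Prices from intervals

**Lemma 9.** Given an interval $[\alpha_r,\beta_r]$ for each trader, there are a budget-balanced two-segment vector of real prices $(p_r)$ and a set $G$ of exactly $n$ traders such that:

* $p_r\ge\beta_r$ for $r\in G$, and $p_r\le\alpha_r$ for $r\notin G$;
* the spread is at most the sum of $\beta_r-\alpha_r$ over the traders with $p_r\in\{\alpha_r,\beta_r\}$.

*Proof.* Sort the sellers by increasing $\beta$ and the buyers by decreasing $\alpha$. Let $k\le K$ be the largest index for which the $k$th seller's $\beta$ is at most the $k$th buyer's $\alpha$. Let $\Pi$ be the closed interval between these two numbers. If there is no such index, put $k=0$ and $\Pi=\mathbb R$.

Select the first $k$ traders on each side. By maximality of $k$, every unselected seller $i$ and unselected buyer $j$ satisfy $\beta_i>\alpha_j$.

Let $\pi_S=\alpha_i$ be the least $\alpha$ among unselected sellers, or $+\infty$ if there are none. Let $\pi_B=\beta_j$ be the greatest $\beta$ among unselected buyers, or $-\infty$ if there are none. Choose $\pi\in\Pi$ closest to the interval with endpoints $\pi_S$ and $\pi_B$.

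Offer $\pi$ to the selected traders, $\min\{\pi,\pi_S\}$ to the other sellers, and $\max\{\pi,\pi_B\}$ to the other buyers. Let $G$ consist of the selected sellers and the unselected buyers. Budget balance, $|G|=n$ and the first property are immediate. For the spread there are four cases.

* If $\pi_B\le\pi\le\pi_S$, the spread is zero.
* If $\pi_S\le\pi\le\pi_B$, then $p_i=\alpha_i$ and $p_j=\beta_j$. The spread is $\beta_j-\alpha_i\le(\beta_i-\alpha_i)+(\beta_j-\alpha_j)$.
* If $\pi>\max\{\pi_S,\pi_B\}$, then $\pi=\min\Pi\le\beta_i$ and $p_i=\alpha_i$. The spread is at most $\beta_i-\alpha_i$.
* The case $\pi<\min\{\pi_S,\pi_B\}$ is symmetric. ∎

Say that trader $r$ makes an *error* if $r\in G$ and it is high, or if $r\notin G$ and it is low. Since $|G|=n$, the number of errors in a round is at least $|E|$.

By Lemmas 5 and 9, the regret is at most the total of the following charges:

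* a trader pays $1$ for each of its errors;
* a trader pays $2K(\beta_r-\alpha_r)$ in each round in which it is offered an endpoint of its interval.

### 6.2 Choosing the intervals

Fix a trader. Let $C\subseteq\mathbb B$ be the intersection of $\mathbb B$ with the closed halfspaces implied by its past decisions. This compact convex set contains $\phi_r$. For each fixed $z\in(0,1]$, the potential
$$\Phi_z=\ln\frac{\operatorname{vol}(C+z\mathbb B)}{\operatorname{vol}(z\mathbb B)}\in[0,\ d\ln(2/z)]$$
never increases.

Let $w$ be the length of the interval $\{\langle\phi,\xi\rangle:\phi\in C\}$. When $w>0$, let $F_z$ be the distribution function of $\langle\phi,\xi\rangle$ for $\phi$ uniform on $C+z\mathbb B$.

The function $F_z$ is $(d/w)$-Lipschitz. To see this, take a section of $C+z\mathbb B$ orthogonal to $\xi$, with $(d-1)$-dimensional volume $S$. Join it to a lowest and a highest point of the body in direction $\xi$. The two resulting cones lie in the body and have total volume at least $Sw/(d\|\xi\|)$. So the density $S/(\|\xi\|\operatorname{vol}(C+z\mathbb B))$ is at most $d/w$.

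If the trader is low at $p$, the new padded set lies in the old one and in $\{\langle\phi,\xi\rangle\le p+z\}$. The high case is symmetric. Hence the fraction of padded volume that remains is at most
$$F_z(p)+dz/w\ \ \text{if low},\qquad 1-F_z(p)+dz/w\ \ \text{if high}.\tag{7}$$

Put $\rho_j=(9K)^{-2^j}$ for $j\ge0$. Choose $[\alpha,\beta]$ by the first applicable rule below.

**(a) $w\le1/(KT)$.** Take the interval $\{\langle\phi,\xi\rangle:\phi\in C\}$ and extend it by $1/(KT)$ at each end. The true type lies in its interior, so no error occurs. Its length is at most $3/(KT)$. The charges under this rule total at most $6$.

**(b) $w>\rho_0^2$.** Set $z=\rho_0^2/(4d)$, and let $\alpha=\beta$ be the median of $F_z$. Endpoint charges are zero. By (7), each error lowers $\Phi_z$ by at least $\ln(4/3)$. The charges under this rule total $O(d\log(2dK))$.

**(c) $\rho_j^4<w\le\rho_j^2$ for some $j\ge0$.** Since rule (a) does not apply, $\rho_j^2>1/(KT)$, which implies $j\le L$. Set $z=\rho_j^5/d$, so that $dz/w\le\rho_j$. Choose $\alpha<\beta$ with
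$$F_z(\alpha)=2\rho_j,\qquad F_z(\beta)=1-2\rho_j.$$
Then $\beta-\alpha\le w+2z\le2\rho_j^2$. The total possible decrease of $\Phi_z$ is at most $B_j=d\ln(2d/\rho_j^5)$.

By (7), an error leaves a fraction at most $3\rho_j\le\sqrt{\rho_j}$ of the padded volume. The number of errors at level $j$ is therefore at most
$$\frac{2B_j}{\ln(1/\rho_j)}\le10d+2^{-j}d\ln(2d).$$
Summing over $0\le j\le L$ gives $O(dL+d\log(2d))$.

Also by (7), an offer at an endpoint leaves a fraction at most $\max\{3\rho_j,1-\rho_j\}=1-\rho_j$, whatever the decision. So there are at most $B_j/\rho_j$ such offers at level $j$. Since $K\rho_j\le9^{-2^j}$ and $B_j\le5\cdot2^jd\ln(18dK)$, the endpoint charges total at most
$$\sum_{j\ge0}4K\rho_jB_j\le20d\ln(18dK)\sum_{j\ge0}2^j9^{-2^j}=O(d\log(2dK)).$$

Each trader is thus charged $O(d(L+\log(2dK)))$. Summing over the $N$ traders gives the bound of Theorem 4 with real prices.

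### 6.3 Keeping prices in $[0,1]$

Clip every price to $[0,1]$. This preserves budget balance and the segment constraint. A decision changes only for a zero-cost seller whose intended price was negative, or for a value-one buyer whose intended price exceeded $1$. The policy records such offers as rejected, so it runs exactly as before.

Adding one such trader to the accepting set cannot lower the least GFT of a maximum matching. Indeed, take a maximum matching of the enlarged set. If it uses the new trader, replace that trader by an unmatched accepting trader on the same side. If there is none, delete its pair. The result is a maximum matching of the original set with no larger GFT. So the regret bound is preserved, and Theorem 4 follows. ∎

## 7. Open cases

Two gaps remain. For $s\ge3$ and $K\ge2$, we have shown that $R_s$ is $\Omega(K+L)$ and $O(\min\{N+L,\ KL\})$. These bounds match when $N=O(K+L)$, but need not match in very unbalanced markets. In the contextual model, we do not know whether the term $Nd\log(2dK)$ is necessary.

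## References

[1] Y. Feng, M. Ma, B. Peng and Z. Wan. Dynamic pricing in two-sided markets: learning barriers and price differentiation. arXiv:2602.11691, 2026. Extended abstract in EC 2026.

[2] R. Kleinberg and T. Leighton. The value of knowing a demand curve: bounds on regret for online posted-price auctions. FOCS 2003.

[3] A. Liu, R. Paes Leme and J. Schneider. Optimal contextual pricing and extensions. SODA 2021.

[4] R. Cosson, F. Fusco, A. Gupta, S. Leonardi, R. Paes Leme and M. Russo. Contextual online bilateral trade. arXiv:2602.12903, 2026.

[5] R. Cosson, F. Fusco, A. Gupta, S. Leonardi, R. Paes Leme and M. Russo. Contextual search and bilateral trade with a trace-square-root potential. arXiv:2611.09615, 2026.
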